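\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{IntroTheorem}{Theorem}
\newtheorem{AST}[Theorem]{Abstract Sahlqvist Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\let\leq=\leqslant
\let\geq=\geqslant
\let\nleq=\nleqslant
\newcommand{\A}{\boldsymbol{A}}
\newcommand{\B}{\boldsymbol{B}}
\newcommand{\C}{\boldsymbol{C}}
\newcommand{\Sb}{\boldsymbol{S}}
\newcommand{\Fm}{\boldsymbol{Fm}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\LL}{\mathcal{L}}
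\newcommand{\IPC}{\mathsf{IPC}}
\newcommand{\Up}{\mathsf{Up}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\Spec}{\mathsf{Spec}}
\newcommand{\Fi}{\mathsf{Fi}_\vdash}
\newcommand{\Fg}{\mathsf{Fg}}
\newcommand{\Rules}{\mathsf{R}_\vdash(\Phi)}
\newcommand{\up}{{\uparrow}}
\newcommand{\nega}{{\sim}}
\newenvironment{conditions}{\begin{enumerate}[\normalfont (i)]}{\end{enumerate}}

\begin{document}

\title{A direct proof of the Abstract Sahlqvist Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Abstract Sahlqvist Theorem of Fornasiere and Moraschini relates the metarules valid in a protoalgebraic logic to first order properties of its spectra. We give a short and self-contained proof of this result and of the Sahlqvist theorem for fragments of intuitionistic logic with conjunction on which it rests. The argument takes place in the poset of meet irreducible filters of a semilattice and needs no tool beyond Zorn's Lemma.
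\end{abstract}

\maketitle

\section{Introduction}

Sahlqvist \cite{Sa75} isolated a syntactic class of modal formulas whose validity survives the passage to canonical extensions (\emph{canonicity}) and amounts to a first order condition on Kripke frames (\emph{correspondence}). Analogous results are known for the intuitionistic propositional calculus $\IPC$ \cite{CPZ19,GM97,Ro86}. Fornasiere and Moraschini \cite{FM24} carried them over to the fragments of $\IPC$ with conjunction and, from there, to all protoalgebraic logics. The purpose of this paper is to prove their two theorems by an elementary argument.

Both theorems concern \emph{Sahlqvist quasiequations}. These have the shape
\begin{equation}\label{Eq:Phi}
\Phi \, = \, \varphi_1 \land y \leq z \,\&\, \dots \,\&\, \varphi_m \land y \leq z \Longrightarrow y \leq z,
\end{equation}
where the $\varphi_i$ are Sahlqvist formulas of $\IPC$ (Definition \ref{Def:Sahlqvist}). Such a $\Phi$ expresses the validity of $\varphi_1 \lor \dots \lor \varphi_m$ in a way that remains meaningful when $\lor$ is unavailable. Write $\Up(\X)$ for the Heyting algebra of upsets of a poset $\X$ and $\A_\ast$ for the poset of meet irreducible filters of a semilattice $\A$. The first theorem reads as follows (Theorems \ref{Thm:correspondence} and \ref{Thm:canonicity}).

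\begin{IntroTheorem}[\cite{FM24}]\label{Thm:intro1}
Let $\LL$ be a sublanguage of $\{\land,\lor,\to,\lnot,0,1\}$ with $\land \in \LL$, and $\Phi$ a Sahlqvist quasiequation in $\LL$.
\begin{conditions}
\item \emph{Canonicity}: $\A \vDash \Phi$ implies $\Up(\A_\ast) \vDash \Phi$, for every $\LL$-subreduct $\A$ of a Heyting algebra.
\item \emph{Correspondence}: From $\Phi$ one can compute a first order sentence $\tr(\Phi)$ that holds in a poset $\X$ exactly when $\Up(\X) \vDash \Phi$.
\end{conditions}
\end{IntroTheorem}

In an arbitrary logic $\vdash$, the connectives $\lnot$, $\to$, and $\lor$ can be simulated by finite sets of formulas, provided that $\vdash$ has, respectively, the inconsistency lemma, the deduction theorem, and the proof by cases. If all the connectives of $\Phi$ can be simulated, $\Phi$ is called \emph{compatible} with $\vdash$ and gives rise to a set of metarules $\Rules$. The main result of \cite{FM24}, known as the \emph{Abstract Sahlqvist Theorem}, describes their validity in terms of the posets $\Spec_\vdash(\A)$ of meet irreducible deductive filters (Theorem \ref{Thm:main}).

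\begin{IntroTheorem}[\cite{FM24}]\label{Thm:intro2}
Let $\vdash$ be a protoalgebraic logic and $\Phi$ a Sahlqvist quasiequation compatible with it. The metarules in $\Rules$ are valid in $\vdash$ iff $\tr(\Phi)$ holds in the poset of meet irreducible theories of $\vdash$ iff $\tr(\Phi)$ holds in $\Spec_\vdash(\A)$ for every algebra $\A$.
\end{IntroTheorem}

The only earlier proof known to us is the original one, which proceeds by a chain of reductions. The case of Heyting algebras is derived from the modal Sahlqvist theorem through the G\"odel--McKinsey--Tarski translation. A subreduct validating $\Phi$ is then embedded into a Heyting algebra validating $\Phi$, by means of local finiteness theorems, ultraproducts, and compactness. Pseudocomplemented semilattices, which may fail to be distributive, require a separate and lengthy computation. The conclusion is brought back to the subreduct with partial p-morphisms tailored to each fragment. Finally, Theorem \ref{Thm:intro2} is obtained from three bridge theorems \cite{Cz84,Cz85,Ra13} and a syntactic transfer of the metarules to arbitrary algebras.

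We dispense with these reductions and work in $\A_\ast$ throughout. A refutation of $\Phi$ at a point $R$ of $\A_\ast$ is turned into a refutation in $\A$ in three steps. First, we shrink the refuting upsets until each is generated by a finite set $W$ of points above $R$ (Lemma \ref{Lem:finite}). This already yields $\tr(\Phi)$. Second, we replace each of them with the set of points extending the filter $\bigcap W$ (Lemma \ref{Lem:closed}). Without distributivity this may add new points. However, it adds neither $R$ nor a maximal filter, and the values of the variables elsewhere are irrelevant to formulas built from $\land$ and $\lnot$. Third, one induction shows that sufficiently small elements of the filters $\bigcap W$ refute $\Phi$ in $\A$ (Lemma \ref{Lem:eventually}). For Theorem \ref{Thm:intro2}, it is then enough to treat algebras of formulas, because every spectrum is an upset of the spectrum of such an algebra (Lemma \ref{Lem:upset}).

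Most of the ingredients are classical. The first step is the method of minimal valuations \cite{Sa75} (see \cite{Ro86} for $\IPC$). The third is a version of the intersection lemma of Esakia \cite{Es74} and of Sambin and Vaccaro \cite{SV89}, whose proof of Sahlqvist's theorem is the model for ours. Related approximation arguments are used for canonical extensions in \cite{CP19,GM97} and for spaces of all filters of nondistributive lattices in \cite{BDGM24}. The idea of interpreting $\Phi$ in the semilattice of finitely generated theories is taken from \cite{FM24}, while adding variables and applying the correspondence theorem of Blok and Pigozzi \cite{BP86} is a familiar way to obtain transfer results \cite{CN13,Cz01}. Our contribution is the second step, together with the observation that the Sambin--Vaccaro argument can be run on $\A_\ast$, for all the fragments at once and with no topology. All the auxiliary results that we use are proved below.

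\section{Semilattices and their filters}\label{Sec:filters}

Fix a language $\LL \subseteq \{\land,\lor,\to,\lnot,0,1\}$ containing $\land$. As $0$ can be defined by $x \land \lnot x$, we may assume that $0 \in \LL$ whenever $\lnot \in \LL$. We read $\lnot a$ as $a \to 0$. Accordingly, we say that $a \to b$ is \emph{defined} if either ${\to} \in \LL$, or $\lnot \in \LL$ and $b = 0$.

\begin{Definition}
An \emph{$\LL$-semilattice} is an $\LL$-algebra $\A$ such that $\langle A;\land\rangle$ is a meet semilattice and
\begin{conditions}
\item the constants $0$ and $1$, if present, are its minimum and its maximum;
\item if $\lor \in \LL$, then $\langle A;\land,\lor\rangle$ is a distributive lattice;
\item if $a \to b$ is defined, then $c \land a \leq b$ iff $c \leq a \to b$, for every $c \in A$.
\end{conditions}
\end{Definition}

Every $\LL$-subreduct of a Heyting algebra (i.e., every subalgebra of its $\LL$-reduct) is an $\LL$-semilattice. In this section, $\A$ is an arbitrary $\LL$-semilattice.

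By a \emph{filter} of $\A$ we mean a nonempty upset closed under $\land$. A proper filter $F$ is
\begin{conditions}
\item \emph{meet irreducible} if it is not the intersection of two strictly larger filters;
\item \emph{maximal} if the only strictly larger filter is $A$;
\item \emph{prime} if every nonempty finite subset of $A \smallsetminus F$ has an upper bound in $A \smallsetminus F$.
\end{conditions}
The meet irreducible filters, which include the maximal ones, form a poset $\A_\ast$ under inclusion. The facts about them collected in this section are standard (cf.\ \cite{Ce03,PT78}).

\begin{Lemma}\label{Lem:irreducible}
Let $F \in \A_\ast$ and $a_1,\dots,a_m \in A \smallsetminus F$, where $m \geq 1$.
\begin{conditions}
\item There are $b \in F$ and $c \notin F$ such that $a_i \land b \leq c$ for every $i \leq m$.
\item If $\lor \in \LL$, or ${\to} \in \LL$, or $\lnot \in \LL$ and $F$ is maximal, then $F$ is prime.
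\end{conditions}
\end{Lemma}

\begin{proof}
(i): Each $F_i \coloneqq \{ c \in A : a_i \land b \leq c \text{ for some } b \in F\}$ is a filter strictly larger than $F$. By meet irreducibility, some $c \notin F$ belongs to all of them. Choose $b_i \in F$ with $a_i \land b_i \leq c$ and let $b \coloneqq b_1 \land \dots \land b_m$. Notice that, if $F$ is maximal and $0 \in \LL$, then each $F_i$ is $A$ and we can take $c = 0$.

(ii): Let $b$ and $c$ be as in (i), with $c = 0$ in the third case. Put $d \coloneqq a_1 \lor \dots \lor a_m$ in the first case and $d \coloneqq b \to c$ in the other two. Then $d$ is an upper bound of $a_1,\dots,a_m$ and $d \land b \leq c$. The latter forces $d \notin F$.
\end{proof}

\begin{Lemma}\label{Lem:separation}
Let $F$ be a filter of $\A$ and let $P, N \subseteq A$ be nonempty, with $P$ down-directed and $N$ up-directed.
\begin{conditions}
\item If $F \cap N = \emptyset$, some $H \in \A_\ast$ contains $F$ and is disjoint from $N$.
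\item If $a \to b$ is defined and lies outside $F$ for all $a \in P$ and $b \in N$, some $H \in \A_\ast$ contains $F \cup P$ and is disjoint from $N$.
\end{conditions}
\end{Lemma}

\begin{proof}
(i): By Zorn's Lemma, let $H$ be maximal among the filters that contain $F$ and are disjoint from $N$. It is proper because $N \neq \emptyset$. Two filters strictly larger than $H$ both meet $N$. As $N$ is up-directed, so does their intersection, which therefore differs from $H$.

(ii): The set $\{ d \in A : c \land a \leq d \text{ for some } c \in F \text{ and } a \in P\}$ is a filter containing $F \cup P$. It contains no $b \in N$, since $c \land a \leq b$ and $c \in F$ would give $a \to b \in F$. Now apply (i).
\end{proof}

The upsets of a (possibly empty) poset $\X$ form a Heyting algebra $\Up(\X)$, whose lattice operations are $\cap$ and $\cup$, and in which $s \in U \to V$ iff every $t \geq s$ in $U$ belongs to $V$.

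\begin{Proposition}\label{Prop:embedding}
The map $a \mapsto \{F \in \A_\ast : a \in F\}$ embeds $\A$ into the $\LL$-reduct of $\Up(\A_\ast)$.
\end{Proposition}

\begin{proof}
The map preserves $\land$, $0$, and $1$ because the members of $\A_\ast$ are proper filters, and $\lor$ by Lemma \ref{Lem:irreducible}(ii). If $a \nleq b$, Lemma \ref{Lem:separation}(i) applied to $\up a$ and $\{b\}$ gives a member of $\A_\ast$ containing $a$ and omitting $b$. Thus, the map is injective. Lastly, let $a \to b$ be defined and $F \in \A_\ast$. If $a \to b \in F$, every filter containing $F \cup \{a\}$ contains $b$. If $a \to b \notin F$, some member of $\A_\ast$ contains $F \cup \{a\}$ and omits $b$, by Lemma \ref{Lem:separation}(ii).
\end{proof}

\section{Sahlqvist formulas and finitely generated upsets}

A formula of $\IPC$ is \emph{positive} (resp.\ \emph{negative}) if each occurrence of a variable in it lies within an even (resp.\ odd) number of antecedents of implications, where $\lnot\psi$ is still read as $\psi \to 0$. In particular, the constants are both positive and negative. In an $\LL$-semilattice, $\land$ and $\lor$ are order preserving, while $a \to b$ is order reversing in $a$ and order preserving in $b$. Hence, positive formulas induce order preserving functions and negative formulas order reversing ones.

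\begin{Definition}[\protect{\cite[Sec.\ 4]{FM24}}]\label{Def:Sahlqvist}
We use the following terminology.
\begin{conditions}
\item The \emph{Sahlqvist antecedents} form the closure under $\land$ and $\lor$ of the set of variables and negative formulas.
\item The \emph{Sahlqvist implications} are the positive formulas and the formulas $\alpha \to \pi$ (including $\lnot\alpha$) with $\alpha$ a Sahlqvist antecedent and $\pi$ positive.
\item The \emph{Sahlqvist formulas} form the closure under $\land$ and $\lor$ of the set of Sahlqvist implications.
\item A \emph{Sahlqvist quasiequation} is an expression $\Phi$ as in Condition (\ref{Eq:Phi}), with $\varphi_1,\dots,\varphi_m$ Sahlqvist formulas in variables $x_1,\dots,x_n$ and $y,z$ two further variables.
\end{conditions}
\end{Definition}

\begin{Remark}\label{Rem:shape}
Negative formulas are Sahlqvist antecedents and positive formulas are Sahlqvist formulas. Moreover, an implication is positive (resp.\ negative) iff its antecedent is negative (resp.\ positive) and its consequent is positive (resp.\ negative). Therefore, leaving variables and constants aside,
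\begin{conditions}
\item a Sahlqvist antecedent is a conjunction or disjunction of two Sahlqvist antecedents, or has the form $\pi \to \nu$ with $\pi$ positive and $\nu$ negative;
\item a Sahlqvist formula is a conjunction or disjunction of two Sahlqvist formulas, or has the form $\alpha \to \pi$ with $\alpha$ a Sahlqvist antecedent and $\pi$ positive.\qed
\end{conditions}
\end{Remark}

From now on, $\Phi$ is a Sahlqvist quasiequation, written as in Definition \ref{Def:Sahlqvist}(iv). We say that a tuple $\vec{U} = \langle U_1,\dots,U_n\rangle$ of upsets of a poset $\X$ \emph{refutes $\Phi$ at} a point $s$ when
\[
s \notin \varphi_1(\vec{U}) \cup \dots \cup \varphi_m(\vec{U}).
\]
Then $\Phi$ fails in $\Up(\X)$ iff some tuple refutes it at some point. Indeed, if the above union is not $X$, we falsify $\Phi$ by assigning $X$ to $y$ and the union to $z$. If it is $X$, the premises of $\Phi$ imply its conclusion by distributivity.

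\begin{Theorem}\label{Thm:correspondence}
From $\Phi$ one can compute a first order sentence $\tr(\Phi)$ in the language $\{\leq\}$ such that, for every poset $\X$, we have $\Up(\X) \vDash \Phi$ iff $\X \vDash \tr(\Phi)$.
\end{Theorem}

This property determines $\tr(\Phi)$ up to equivalence over posets, so it is immaterial whether one uses the sentence constructed below or that of \cite{FM24}. Let $r$ be the number of occurrences of $\to$ and $\lnot$ in $\varphi_1,\dots,\varphi_m$. The theorem depends on the next lemma.

\begin{Lemma}\label{Lem:finite}
If some tuple refutes $\Phi$ at $s$, then so does a tuple $\langle \up W_1,\dots,\up W_n\rangle$, where $W_1,\dots,W_n$ are subsets of a set $W \subseteq \up s$ with at most $r$ elements.
\end{Lemma}

\begin{proof}
Let $\vec{U}$ refute $\Phi$ at $s$. Consider the subformulas $\alpha \to \pi$ of $\varphi_1,\dots,\varphi_m$ such that $\alpha$ is a Sahlqvist antecedent, $\pi$ is positive, and $s \notin (\alpha \to \pi)(\vec{U})$. For each of them, choose a witness $w \geq s$ in $\alpha(\vec{U}) \smallsetminus \pi(\vec{U})$. Let $W$ be the set of witnesses, $W_j \coloneqq W \cap U_j$, and $V_j \coloneqq \up W_j$.

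Since $V_j \subseteq U_j$, we have $\pi(\vec{V}) \subseteq \pi(\vec{U})$ for positive $\pi$ and $\nu(\vec{U}) \subseteq \nu(\vec{V})$ for negative $\nu$. The second inclusion and $W \cap U_j \subseteq V_j$ yield $W \cap \alpha(\vec{U}) \subseteq \alpha(\vec{V})$ for every Sahlqvist antecedent $\alpha$. Consequently, the witness chosen for $\alpha \to \pi$ lies in $\alpha(\vec{V}) \smallsetminus \pi(\vec{V})$. It follows that
\[
s \notin \psi(\vec{U}) \, \text{ implies } \, s \notin \psi(\vec{V}),
\]
for every Sahlqvist implication $\psi$ occurring in some $\varphi_i$. As this property of $\psi$ is inherited by conjunctions and disjunctions, $\vec{V}$ refutes $\Phi$ at $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:correspondence}]
Let $J = \langle J_1,\dots,J_n\rangle$ be a tuple of subsets of $\{1,\dots,r\}$. With each formula $\psi(x_1,\dots,x_n)$ we associate a first order formula $\psi^J(s)$, with further free variables among $w_1,\dots,w_r$. We set
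\[
x_j^J(s) \coloneqq \bigvee_{l \in J_j} w_l \leq s \qquad\text{and}\qquad (\psi \to \chi)^J(s) \coloneqq \forall t\, \big( (s \leq t \,\&\, \psi^J(t)) \Longrightarrow \chi^J(t) \big),
\]
with $t$ fresh, and translate $\land$, $\lor$, $0$, and $1$ by their classical counterparts. Then $\psi^J(s)$ says that $s \in \psi(\up W_1,\dots,\up W_n)$, where $W_j = \{w_l : l \in J_j\}$. By Lemma \ref{Lem:finite}, the sentence
\[
\tr(\Phi) \coloneqq \forall s\, \forall w_1 \dots \forall w_r \bigwedge_{J} \bigvee_{i \leq m} \varphi_i^J(s)
\]
holds in $\X$ iff no tuple of upsets refutes $\Phi$ at any point.
\end{proof}

\begin{Corollary}\label{Cor:upsets}
If $\tr(\Phi)$ holds in a poset $\X$, it holds in every upset of $\X$.
\end{Corollary}

\begin{proof}
Let $\mathbb{Y}$ be an upset of $\X$. The upsets of $\mathbb{Y}$ are upsets of $\X$, and a formula is evaluated at $s$ by inspecting $\up s$ only. Hence, a tuple refuting $\Phi$ at a point of $\mathbb{Y}$ does so in $\X$ too.
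\end{proof}

\section{Canonicity for fragments with conjunction}

In this section, $\A$ is an $\LL$-semilattice and $\Phi$ a Sahlqvist quasiequation in $\LL$. Our goal is the following result, which completes the proof of Theorem \ref{Thm:intro1}.

\begin{Theorem}\label{Thm:canonicity}
We have $\A \vDash \Phi$ iff $\Up(\A_\ast) \vDash \Phi$ iff $\A_\ast \vDash \tr(\Phi)$.
\end{Theorem}

Each filter $G$ of $\A$ determines the upset $\widehat{G} \coloneqq \{F \in \A_\ast : G \subseteq F\}$ of $\A_\ast$. We begin by showing that refutations need only upsets of this kind.

\begin{Lemma}\label{Lem:closed}
If some tuple refutes $\Phi$ at $R \in \A_\ast$, then so does $\langle \widehat{G}_1,\dots,\widehat{G}_n\rangle$ for some filters $G_1,\dots,G_n$ of $\A$.
\end{Lemma}

\begin{proof}
By Lemma \ref{Lem:finite}, $\Phi$ is refuted at $R$ by a tuple $\vec{V}$ with $V_j = \up W_j$, where each $W_j$ is a finite set of members of $\A_\ast$ containing $R$. Let $G_j$ be the filter $\bigcap W_j$, understood as $A$ when $W_j = \emptyset$. We claim that, if $F \in \A_\ast$ is prime or equal to $R$, then
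\begin{equation}\label{Eq:agree}
F \in V_j \iff F \in \widehat{G}_j.
\end{equation}
The implication from left to right is clear. For the other, suppose that $G_j \subseteq F$. As $F$ is proper, $W_j \neq \emptyset$. If $F = R$, then $R = \bigcap W_j$, whence $R \in W_j$ by meet irreducibility. If $F$ is prime and $F \notin V_j$, choose $a_H \in H \smallsetminus F$ for each $H \in W_j$. These elements have an upper bound outside $F$, and it belongs to $G_j$, a contradiction. This proves the claim.

If $\LL$ contains $\lor$ or $\to$, all the members of $\A_\ast$ are prime by Lemma \ref{Lem:irreducible}(ii). Then $V_j = \widehat{G}_j$ for every $j$, and there is nothing left to prove.

Otherwise, $\LL \subseteq \{\land,\lnot,0,1\}$. Let $Y$ consist of $R$ and, if $\lnot \in \LL$, of all the maximal filters. By Lemma \ref{Lem:irreducible}(ii), Condition (\ref{Eq:agree}) holds for every $F \in Y$. If $\lnot \in \LL$, then $\A$ has a minimum, so Zorn's Lemma extends every proper filter to a maximal one. In this case, for every upset $U$ and $F \in \A_\ast$, we have $F \in \lnot U$ iff no maximal filter containing $F$ belongs to $U$. Thus, $\lnot U$ is determined by $U \cap Y$. By induction, we obtain
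\[
\psi(\vec{V}) \cap Y = \psi(\widehat{G}_1,\dots,\widehat{G}_n) \cap Y
\]
for every formula $\psi(x_1,\dots,x_n)$ of $\LL$. Since $R \in Y$, the lemma follows.
\end{proof}

\begin{Remark}
The upsets $V_j$ and $\widehat{G}_j$ can indeed differ. Consider the pseudocomplemented semilattice obtained by adding a new maximum $1$ to the pentagon with chains $0 < a < b < e$ and $0 < c < e$. Let $R = \{1\}$ and let $W_j$ consist of the filters generated by $a$ and by $c$. The filter generated by $b$ is meet irreducible and contains $G_j = \{e,1\}$, but it contains neither member of $W_j$.\qed
\end{Remark}

Now, fix filters $G_1,\dots,G_n$ of $\A$ and let
\[
K \coloneqq G_1 \times \dots \times G_n \qquad\text{and}\qquad \vec{U} \coloneqq \langle \widehat{G}_1,\dots,\widehat{G}_n\rangle.
\]
We say that a property of $\vec{a} \in K$ holds \emph{eventually} if there is $\vec{b} \in K$ such that it holds for all $\vec{a} \in K$ with $\vec{a} \leq \vec{b}$ coordinatewise. As $K$ is nonempty and closed under meets, finitely many properties that hold eventually also hold eventually together, and hence have a common instance.

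\begin{Lemma}\label{Lem:eventually}
Let $\psi(x_1,\dots,x_n)$ be a formula of $\LL$ and $F \in \A_\ast$.
\begin{conditions}
\item If $\psi$ is a Sahlqvist antecedent and $F \in \psi(\vec{U})$, then eventually $\psi(\vec{a}) \in F$.
\item If $\psi$ is a Sahlqvist formula and $F \notin \psi(\vec{U})$, then eventually $\psi(\vec{a}) \notin F$.
\end{conditions}
\end{Lemma}

\begin{proof}
We prove both statements, for all $F$, by induction on $\psi$, following Remark \ref{Rem:shape}.

Let $\psi = x_j$. If $G_j \subseteq F$, then $a_j \in F$ for all $\vec{a} \in K$. Otherwise there is $b \in G_j \smallsetminus F$, and $a_j \notin F$ as soon as $a_j \leq b$. The constants are handled by $0 \notin F$ and $1 \in F$. The steps for $\land$ and $\lor$ hold because $F$ contains a meet iff it contains both arguments and, by Lemma \ref{Lem:irreducible}(ii), contains a join iff it contains one of them. Only implications remain.

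(i): Here $\psi = \pi \to \nu$, with $\pi$ positive and $\nu$ negative. We argue by contraposition, so suppose that $\psi(\vec{a}) \in F$ does not hold eventually. Since $\psi$ is order reversing, it then holds for no $\vec{a} \in K$. For all $\vec{a},\vec{b} \in K$ we have
\[
\pi(\vec{a}) \to \nu(\vec{b}) \, \leq \, \pi(\vec{a} \land \vec{b}) \to \nu(\vec{a} \land \vec{b}) \, = \, \psi(\vec{a} \land \vec{b}),
\]
whence $\pi(\vec{a}) \to \nu(\vec{b}) \notin F$. Moreover, $\pi[K]$ is down-directed and $\nu[K]$ is up-directed. By Lemma \ref{Lem:separation}(ii), some $H \in \A_\ast$ contains $F \cup \pi[K]$ and is disjoint from $\nu[K]$. The induction hypothesis (ii) for $\pi$ gives $H \in \pi(\vec{U})$, and the induction hypothesis (i) for $\nu$ gives $H \notin \nu(\vec{U})$. Therefore, $F \notin \psi(\vec{U})$.

(ii): Here $\psi = \alpha \to \pi$, with $\alpha$ a Sahlqvist antecedent and $\pi$ positive. As $F \notin \psi(\vec{U})$, there is $H \supseteq F$ in $\alpha(\vec{U}) \smallsetminus \pi(\vec{U})$. By the induction hypothesis, eventually $\alpha(\vec{a}) \in H$ and $\pi(\vec{a}) \notin H$. Whenever this happens, $\alpha(\vec{a}) \to \pi(\vec{a})$ lies outside $H$, and so outside $F$.
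\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:canonicity}]
The second equivalence is Theorem \ref{Thm:correspondence}. If $\Up(\A_\ast) \vDash \Phi$, then $\A \vDash \Phi$ by Proposition \ref{Prop:embedding}. Conversely, suppose that $\Up(\A_\ast) \nvDash \Phi$. By Lemma \ref{Lem:closed}, a tuple $\langle \widehat{G}_1,\dots,\widehat{G}_n\rangle$ refutes $\Phi$ at some $R \in \A_\ast$. By Lemma \ref{Lem:eventually}(ii), there is $\vec{a}$ such that none of $\varphi_1(\vec{a}),\dots,\varphi_m(\vec{a})$ belongs to $R$. Lemma \ref{Lem:irreducible}(i) then provides $b \in R$ and $c \notin R$ with $\varphi_i(\vec{a}) \land b \leq c$ for every $i \leq m$. Since $b \nleq c$, we conclude that $\A \nvDash \Phi$.
\end{proof}

\section{Deductive systems and their spectra}

Let $\Fm$ be the algebra of formulas of an arbitrary algebraic language over a denumerable set $Var$ of variables. A \emph{logic} is a finitary and substitution invariant consequence relation $\vdash$ on $\Fm$. We write $\Gamma \vdash \Sigma$ when $\Gamma \vdash \sigma$ for all $\sigma \in \Sigma$, and call $\Gamma$ \emph{inconsistent} when it entails every formula. The algebras considered from now on are in the language of $\vdash$, unless stated otherwise.

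A \emph{deductive filter} on an algebra $\A$ is a set $F \subseteq A$ such that $f[\Gamma] \subseteq F$ implies $f(\varphi) \in F$, whenever $\Gamma \vdash \varphi$ and $f \colon \Fm \to \A$ is a homomorphism. The deductive filters on $\A$ are closed under intersections and, as $\vdash$ is finitary, under directed unions. We write $\Fi(\A)$ for the lattice they form, $\Fg^{\A}(X)$ for the least one containing $X$, and $\Spec_\vdash(\A)$ for the poset of meet irreducible elements of $\Fi(\A)$. The deductive filters on $\Fm$ are the \emph{theories} of $\vdash$, so that $\Gamma \vdash \varphi$ iff $\varphi \in \Fg^{\Fm}(\Gamma)$. We abbreviate $\Spec_\vdash(\Fm)$ to $\Spec(\vdash)$.

\begin{Definition}
A logic $\vdash$ is \emph{protoalgebraic} when $\emptyset \vdash \Delta(x,x)$ and $x, \Delta(x,y) \vdash y$ for some nonempty set of formulas $\Delta(x,y)$.
\end{Definition}

In this case $\vdash$ has a theorem $\top(x)$, namely, any member of $\Delta(x,x)$. The next result is a form of the correspondence theorem of \cite{BP86}.

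\begin{Lemma}\label{Lem:upset}
If $\vdash$ is protoalgebraic and $h \colon \B \to \A$ is a surjective homomorphism, then $\Spec_\vdash(\A)$ is isomorphic to an upset of $\Spec_\vdash(\B)$.
\end{Lemma}

\begin{proof}
Inverse images of deductive filters under homomorphisms are deductive filters. As $h$ is surjective, $F \mapsto h^{-1}[F]$ is an order embedding of $\Fi(\A)$ into $\Fi(\B)$. Whether an element of a lattice is meet irreducible depends only on the elements above it. Therefore, it suffices to show that the image of this embedding is an upset.

Let $F \in \Fi(\A)$ and $h^{-1}[F] \subseteq D \in \Fi(\B)$. If $a \in D$ and $h(a) = h(b)$, then
\[
h[\Delta(a,b)] = \Delta(h(a),h(a)) \subseteq F.
\]
Hence $\Delta(a,b) \subseteq D$, and so $b \in D$. This shows that $D = h^{-1}[h[D]]$. Every homomorphism $f \colon \Fm \to \A$ factors as $h \circ g$ for a homomorphism $g \colon \Fm \to \B$, and then $f(\varphi) \in h[D]$ iff $g(\varphi) \in D$. Thus, $h[D]$ is a deductive filter and $D$ belongs to the image.
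\end{proof}

We turn to the three properties that take the place of $\lnot$, $\to$, and $\lor$. Below, $\Gamma$ ranges over finite sets of formulas, $\psi$ over formulas, and $\Sigma$ and $\Pi$ over lists of formulas of lengths $p,q \geq 1$. Finite sets are listed in an arbitrary way when needed.

\begin{Definition}
A logic $\vdash$ has
\begin{conditions}
\item the \emph{inconsistency lemma} (IL) if for each $p$ there is a finite set of formulas in $p$ variables whose instances $\nega\Sigma$ satisfy
\[
\Gamma \cup \Sigma \text{ is inconsistent} \iff \Gamma \vdash \nega\Sigma;
\]
\item the \emph{deduction theorem} (DT) if for all $p,q$ there is a finite set of formulas in $p+q$ variables whose instances $\Sigma \Rightarrow \Pi$ satisfy
\[
\Gamma, \Sigma \vdash \Pi \iff \Gamma \vdash \Sigma \Rightarrow \Pi;
\]
\item the \emph{proof by cases} (PC) if for all $p,q$ there is a finite set of formulas in $p+q$ variables whose instances $\Sigma \curlyvee \Pi$ satisfy
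\[
\Gamma, \Sigma \vdash \psi \text{ and } \Gamma, \Pi \vdash \psi \iff \Gamma, \Sigma \curlyvee \Pi \vdash \psi.
\]
\end{conditions}
\end{Definition}

For a protoalgebraic logic we take these sets to be nonempty, as a theorem can always be added to them.

Given a set of variables $Z \supseteq Var$, let $\Fm_Z$ be the algebra of formulas over $Z$ and write $\Gamma \vdash_Z \varphi$ for $\varphi \in \Fg^{\Fm_Z}(\Gamma)$.

\begin{Lemma}\label{Lem:variables}
The consequence relation $\vdash_Z$ is finitary, substitution invariant, and agrees with $\vdash$ on $\Fm$. If $\vdash$ has the IL, the DT, or the PC, then so does $\vdash_Z$, with the same witnesses.
\end{Lemma}

\begin{proof}
Finitarity holds because deductive filters are closed under directed unions. Since they are also closed under inverse images, every homomorphism $g \colon \B \to \C$ maps $\Fg^{\B}(X)$ into $\Fg^{\C}(g[X])$. Applied to the endomorphisms of $\Fm_Z$, this gives substitution invariance. Applied to the inclusion $\Fm \to \Fm_Z$ and to a homomorphism $\Fm_Z \to \Fm$ fixing $Var$, it gives the agreement with $\vdash$.

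Any finitely many formulas of $\Fm_Z$ can be moved into $\Fm$ by a permutation of $Z$, and permutations preserve and reflect $\vdash_Z$. This settles the DT and the PC, because each of their instances involves finitely many formulas. The same is true of the IL, since a finite set is inconsistent iff it entails a variable that does not occur in it.
\end{proof}

\section{The Abstract Sahlqvist Theorem}

Let $\vdash$ be a protoalgebraic logic. Let $\LL_\vdash$ be the language consisting of $\land$ and $1$, together with $\lnot$ and $0$ if $\vdash$ has the IL, with $\to$ if it has the DT, and with $\lor$ if it has the PC. A Sahlqvist quasiequation is \emph{compatible} with $\vdash$ when it is written in $\LL_\vdash$.

Following \cite[Sec.\ 7]{FM24}, for every $k \geq 1$ we translate each formula $\varphi(x_1,\dots,x_n)$ of $\LL_\vdash$, where $n \geq 1$, into a finite set $\boldsymbol{\varphi}^k$ of formulas of $\vdash$ in the variables $x_j^l$ with $j \leq n$ and $l \leq k$. In this translation $\lnot$ is treated as primitive:
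\begin{gather*}
\boldsymbol{x_j}^k \coloneqq \{x_j^1,\dots,x_j^k\}, \qquad \boldsymbol{1}^k \coloneqq \{\top(x_1^1)\}, \qquad \boldsymbol{0}^k \coloneqq \{x_1^1\} \cup \nega\{x_1^1\},\\
(\boldsymbol{\psi \land \chi})^k \coloneqq \boldsymbol{\psi}^k \cup \boldsymbol{\chi}^k, \qquad (\boldsymbol{\lnot\psi})^k \coloneqq \nega\boldsymbol{\psi}^k,\\
(\boldsymbol{\psi \to \chi})^k \coloneqq \boldsymbol{\psi}^k \Rightarrow \boldsymbol{\chi}^k, \qquad (\boldsymbol{\psi \lor \chi})^k \coloneqq \boldsymbol{\psi}^k \curlyvee \boldsymbol{\chi}^k.
\end{gather*}

\begin{Definition}
For $\Phi$ compatible with $\vdash$, the set $\Rules$ consists of the metarules
\[
\frac{\Gamma, \boldsymbol{\varphi_1}^k(\vec{\gamma}) \rhd \psi \qquad \dots \qquad \Gamma, \boldsymbol{\varphi_m}^k(\vec{\gamma}) \rhd \psi}{\Gamma \rhd \psi}
\]
where $k \geq 1$, $\Gamma$ is a finite set of formulas, $\psi$ is a formula, and $\vec{\gamma}$ is a family of formulas $\gamma_j^l$ substituted for the variables $x_j^l$. Such a metarule is \emph{valid} in $\vdash$ if its premises imply its conclusion when $\rhd$ is read as $\vdash$.
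\end{Definition}

\begin{AST}\label{Thm:main}
Let $\vdash$ be a protoalgebraic logic and $\Phi$ a Sahlqvist quasiequation compatible with it. The following are equivalent:
\begin{conditions}
\item Every metarule in $\Rules$ is valid in $\vdash$;
\item $\Spec(\vdash) \vDash \tr(\Phi)$;
\item $\Spec_\vdash(\A) \vDash \tr(\Phi)$ for all algebras $\A$.
\end{conditions}
\end{AST}

We first deal with algebras of formulas.

\begin{Proposition}\label{Prop:free}
For every $Z \supseteq Var$, the metarules in $\Rules$ are valid in $\vdash$ iff $\Spec_\vdash(\Fm_Z) \vDash \tr(\Phi)$.
\end{Proposition}

\begin{proof}
Each metarule involves finitely many formulas. So, renaming variables as in Lemma \ref{Lem:variables}, we see that the metarules are valid in $\vdash$ iff their instances over $\Fm_Z$ are valid in $\vdash_Z$.

For a finite set $\Gamma$ of formulas over $Z$, let $[\Gamma] \coloneqq \Fg^{\Fm_Z}(\Gamma)$. Ordered by reverse inclusion, these sets form a semilattice $\Sb$ with maximum $1 = [\emptyset]$, in which
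\[
[\Gamma] \leq [\Sigma] \iff \Gamma \vdash_Z \Sigma \qquad\text{and}\qquad [\Gamma] \land [\Sigma] = [\Gamma \cup \Sigma].
\]
As $\vdash$ has a theorem, every element of $\Sb$ is $[\Sigma]$ for a nonempty $\Sigma$. If $\vdash$ has the IL, each set $\{\gamma\} \cup \nega\{\gamma\}$ is inconsistent and generates the minimum $0$ of $\Sb$. By Lemma \ref{Lem:variables}, the IL, the DT, and the PC yield, respectively, that for all $c,d \in S$,
\begin{align*}
c \land [\Sigma] \leq 0 &\iff c \leq [\nega\Sigma],\\
c \land [\Sigma] \leq [\Pi] &\iff c \leq [\Sigma \Rightarrow \Pi],\\
c \land [\Sigma] \leq d \,\text{ and }\, c \land [\Pi] \leq d &\iff c \land [\Sigma \curlyvee \Pi] \leq d.
\end{align*}
For $c = 1$, the last line says that $[\Sigma \curlyvee \Pi]$ is the join of $[\Sigma]$ and $[\Pi]$. For arbitrary $c$, it is the distributive law. Hence, $\Sb$ is an $\LL_\vdash$-semilattice, whose operations, when present, are
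\[
\lnot[\Sigma] = [\nega\Sigma], \qquad [\Sigma] \to [\Pi] = [\Sigma \Rightarrow \Pi], \qquad [\Sigma] \lor [\Pi] = [\Sigma \curlyvee \Pi].
\]
These identities mirror the definition of $\boldsymbol{\varphi}^k$, so induction on $\varphi$ gives
\[
[\boldsymbol{\varphi}^k(\vec{\gamma})] = \varphi^{\Sb}(a_1,\dots,a_n), \qquad \text{where } a_j \coloneqq [\gamma_j^1,\dots,\gamma_j^k].
\]
Therefore, a metarule is valid in $\vdash_Z$ iff $\Phi$ holds in $\Sb$ under the assignment $x_j \mapsto a_j$, $y \mapsto [\Gamma]$, and $z \mapsto [\psi]$. Repeating generators if necessary, every $n$-tuple of elements of $\Sb$ has the form $\langle a_1,\dots,a_n\rangle$ for some $k$. The restriction on the value of $z$ is harmless, because every element of $\Sb$ is a finite meet of elements $[\psi]$. Thus, the metarules are valid iff $\Sb \vDash \Phi$. By Theorem \ref{Thm:canonicity}, this happens iff $\Sb_\ast \vDash \tr(\Phi)$.

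Finally, as deductive filters are closed under directed unions, the maps $D \mapsto \{a \in S : a \subseteq D\}$ and $F \mapsto \bigcup F$ are mutually inverse order isomorphisms between $\Fi(\Fm_Z)$ and the lattice of filters of $\Sb$. They restrict to an isomorphism $\Spec_\vdash(\Fm_Z) \cong \Sb_\ast$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
The equivalence of (i) and (ii) is the case $Z = Var$ of Proposition \ref{Prop:free}, and (ii) is an instance of (iii).

(i)$\Rightarrow$(iii): Given $\A$, take $Z \supseteq Var$ large enough for there to be a surjective homomorphism $\Fm_Z \to \A$. By Proposition \ref{Prop:free}, $\tr(\Phi)$ holds in $\Spec_\vdash(\Fm_Z)$. By Lemma \ref{Lem:upset}, $\Spec_\vdash(\A)$ is isomorphic to an upset of this poset. Hence, it validates $\tr(\Phi)$ by Corollary \ref{Cor:upsets}.
\end{proof}

\begin{Remark}
Apart from supplying the theorem $\top(x)$, protoalgebraicity was used only in Lemma \ref{Lem:upset}. Conditions (i) and (ii) of Theorem \ref{Thm:main} are therefore equivalent for every logic that has a theorem.\qed
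\end{Remark}

\end{document}
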